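# Quantum scattering by a disordered target — The hard-sphere limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ identical pointlike scatterers placed independently and uniformly in a ball of radius $R$, and keep every sequence of multiple scattering. We prove that, as $N\to\infty$ at any fixed $kR$, the scattering amplitude converges in mean square to that of a hard sphere, provided that an average is taken over an arbitrarily short interval of phase shifts. The cross section then converges in the mean. For each fixed phase shift in $]\pi/2,\pi[$, an arbitrarily short interval of radii can be used instead. The scatterers need not be weak or well separated. We also prove that the limit $R\to0$ at fixed $N\ge6$ does not give the hard-sphere value $4\pi R^2$: the mean cross section is then at least of order $R/k$.

## 1. Introduction

Scattering by random pointlike scatterers has been studied since Foldy and Lax (see, e.g., [1], [2], [3]). Boosé, Fortin and Luck [4] found that the mean cross section of a dense spherical target follows that of a hard sphere. The treatments of dense targets known to us have one of two limitations:

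→ the conclusion of [4] rests on numerical results and on a closed formula in which the successive scatterers of a sequence are averaged as if they were independent (equation (B.5) there). This is Foldy's effective medium, which ignores the correlations produced by returns to the same scatterer;

→ the rigorous results concern weak scatterers. Figari, Holden and Teta [5], and recently Cafiero, Correggi and Fermi [6], take scattering lengths of order $1/N$ and obtain an effective potential. The classical Dirichlet limit for many small hard obstacles [7] uses the positivity of the energy, which pointlike scatterers of fixed strength do not have.

Our two aims are:

• to prove the hard-sphere law for the exact model of [4], with scatterers of fixed strength and at every value of $kR$ (Theorem 1);

•• to show that this law requires $N\to\infty$, since it fails for the true mean when $R\to0$ at fixed $N$, the limit taken in [4] (Theorem 2).

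The average over the phase shift is handled by the analytic continuation used in Lloyd's model [8]. The main difficulty is to exclude a collective resonance of the surface layer. We do so by an argument modelled on that of Aizenman and Wehr for two-dimensional disordered systems [9].

Section 2 recalls the equations and relates the amplitude to the field on the surface of the target. Section 3 deals with absorbing scatterers. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5, and Section 6 is a summary. The three appendices contain the analysis of the surface layer.

## 2. Formalism

The positions $x_1,\dots,x_N$ are independent and uniform in the ball $|x|<R$, and $\langle\cdot\rangle$ denotes the mean over them. Put $G(x)=e^{ik|x|}/|x|$. For the incident wave $u_n(x)=e^{ik\,n\cdot x}$, the wave function and the amplitude are

$$\psi_n(x)=u_n(x)+\sum_j q_jG(x-x_j),\qquad f(n',n)=\sum_j q_j\,e^{-ik\,n'\cdot x_j}.\tag{2.1}$$

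The charges $q_j$ solve

$$\sum_j(z\delta_{ij}-\Gamma_{ij})\,q_j=u_n(x_i),\qquad z=k\cot\delta,\tag{2.2}$$

with $\Gamma_{ij}=G(x_i-x_j)$ for $i\ne j$ and $\Gamma_{jj}=ik$. This is the system of [4] in other variables. It states that $\psi_n=q_j/|x-x_j|+zq_j+o(1)$ near $x_j$.

We shall allow complex parameters with $\operatorname{Re}k>0$, $\operatorname{Im}k\ge0$ and $\operatorname{Im}z\le0$. The function $\operatorname{Im}G$ is continuous, equals $\operatorname{Re}k$ at the origin and has a nonnegative Fourier transform. Hence $\operatorname{Im}\Gamma\ge0$. For real $k$,

$$q^\dagger(\operatorname{Im}\Gamma)q=\frac k{4\pi}\int dn'\,\Big|\sum_jq_je^{-ik\,n'\cdot x_j}\Big|^2,$$

which vanishes only for $q=0$ by Rellich's lemma. The system (2.2) is thus uniquely solvable if $\operatorname{Im}z<0$ or if $k$ is real. When $k$ and $z$ are both real, the same formula gives the optical theorem,

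$$\sigma_{\rm tot}=\int dn'\,|f(n',n)|^2=\frac{4\pi}k\operatorname{Im}f(n,n).$$

Set $\kappa=kR$ and $\zeta=zR$. Inside the ball, the incident wave is the potential $u_n(x)=\int\nu_n(y)G(x-y)\,dS_y$ of the surface density

$$\nu_n(R\omega)=\frac1{4\pi i\kappa R}\sum_{l\ge0}\frac{i^l(2l+1)}{h_l(\kappa)}P_l(n\cdot\omega).\tag{2.3}$$

Here $h_l$ is the spherical Hankel function of the first kind. It has no zero in the closed upper half-plane, and $1/h_l(\kappa)$ decreases faster than exponentially with $l$. In particular $|\nu_n|\le C/R$.

A hard sphere scatters the potential of $-\nu_n$. Its amplitude and cross section are therefore

$$f_{\rm hs}(n',n)=-\int\nu_{-n'}u_n\,dS,\qquad \sigma_{\rm hs}=\frac{4\pi}{k^2}\sum_l(2l+1)\Big|\frac{j_l(\kappa)}{h_l(\kappa)}\Big|^2 .$$

Writing the plane wave in the expression of $f$ as the potential of $\nu_{-n'}$, we obtain

$$f(n',n)-f_{\rm hs}(n',n)=\int\nu_{-n'}\,\psi_n\,dS.\tag{2.4}$$

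We next apply the positivity of $\operatorname{Im}G$ to the measure $\nu_n\,dS+\sum_jq_j\delta_{x_j}$. By (2.2), this gives $\operatorname{Im}z\sum_j|q_j|^2+\operatorname{Im}\int\overline{\nu_n}\psi_n\,dS\ge0$, and so

$$|\operatorname{Im}z|\sum_j|q_j|^2\le\Big|\int\overline{\nu_n}\,\psi_n\,dS\Big|.\tag{2.5}$$

## 3. Absorbing scatterers

In this section $\gamma=-\operatorname{Im}\zeta>0$ and $|\zeta|\le N^{1/3}$. We choose the unit of length so that the density is $1$. Then $R=(3N/4\pi)^{1/3}$ is large and $|z|\le2$. Constants are independent of $N$ and $\zeta$, and locally uniform in $\kappa$.

We first bound the field by the nearby charges. Fix ten points within distance $1/2$ of $(0,0,-2)$ at which polynomials of degree two can be interpolated uniquely. Surround them by disjoint balls $B_i$, so small that the interpolation is uniformly well conditioned for any choice of one point in each ball.

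Call a scatterer *isolated* if no other lies within distance $1$. Let $c$ be a point with $|c|\ge R/2$ at a bounded distance $d$ from the target, and turn the pattern of balls so that its third axis points along $c$. Let $s(c)$ be the smallest power of two $s\ge4$ such that each ball $c+sB_i$ contains an isolated scatterer $y_i$. For $|x-c|\le4$ there are then bounded weights $\lambda_i$ with

$$p(x)=\sum_i\lambda_ip(y_i)$$

for every polynomial $p$ of degree two. If no $s\le R/10$ is suitable, we put $s(c)=R$ and $\lambda_i=0$. We also define

$$m(c)=1+\sum_j\frac1{(1+|c-x_j|)^{4}},\qquad w(c)=s(c)^4m(c)^{1/2},\qquad H(c)^2=\sum_j\frac{|q_j|^2}{(1+|c-x_j|)^{4}}.$$

All moments of $w(c)$ are bounded uniformly in $N$. For $m(c)$ this holds because it is a sum of independent bounded terms with bounded total mean. For $s(c)$, note that $c+sB_i$ contains of order $s^3$ disjoint balls of radius $2$ when $s$ is large. Under the Poisson law, the probability that none of them provides an isolated scatterer is at most $e^{-s^3/C}$. The same bound holds here up to a constant factor, since the law of the scatterers in at most half of the target has a bounded density with respect to the Poisson law.

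Subtracting from $\psi(x)$ the equations (2.2) at the points $y_i$, with weights $\lambda_i$, gives

$$\psi(x)=\sum_jq_j\Big[G(x-x_j)-\sum_{i:\,y_i\ne x_j}\lambda_iG(y_i-x_j)\Big]+(z-ik)\sum_i\lambda_iq(y_i)+u(x)-\sum_i\lambda_iu(y_i).\tag{3.1}$$

If $|x-x_j|\ge8s$, Taylor's formula bounds the bracket by $Cs^3|x-x_j|^{-4}$. Otherwise the bracket is at most $|x-x_j|^{-1}+C$, because the $y_i$ are isolated. The terms in $u$ add up to $O(s^3/R^3)$. Therefore

$$|\psi(x)|\le Cs(c)^4\Big[\sum_j\frac{|q_j|}{|x-x_j|(1+|x-x_j|)^3}+R^{-3}\Big].\tag{3.2}$$

By the Cauchy–Schwarz inequality,

$$\|\psi\|_c\le Cw(c)\big[H(c)+R^{-3}\big].\tag{3.3}$$

Here $\|\psi\|_c$ may stand for any of three quantities:

- the integral of $|\psi|$ over the ball $|x-c|\le4$;
- its integral over the part of the surface of the target inside that ball;
- its value at a point of that ball whose distance from the scatterers is at least $1$.

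**Proposition 1.** *Let $\Psi$ be the average of $|\psi_n|$ over the surface of the target. Then*

$$\langle\Psi\rangle\le\frac C\gamma,\qquad\Big\langle\sum_j|q_j|^2\Big\rangle\le\frac{CR^2}{\gamma^2},\qquad\langle|f-f_{\rm hs}|\rangle\le\frac{CR}\gamma.\tag{3.4}$$

To see this, note that (2.5) gives $\sum_j|q_j|^2\le CR^2\Psi/\gamma$. The average of $H(c)^2$ over the surface is at most $CR^{-2}\sum_j|q_j|^2$, and hence at most $C\Psi/\gamma$. Averaging (3.3) over the surface and over the positions yields

$$\langle\Psi\rangle\le C\big(\langle\Psi\rangle/\gamma\big)^{1/2}+CR^{-3}.$$

The mean $\langle\Psi\rangle$ is finite because $\|(z-\Gamma)^{-1}\|\le1/|\operatorname{Im}z|$. This gives the first two bounds, and the third follows from (2.4). ∎

For fixed $\zeta$, Proposition 1 shows only that $(f-f_{\rm hs})/R$ stays bounded. The following stronger statement is proved in the appendices.

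**Proposition 2.** *For fixed $\kappa$ and $\zeta$ with $\operatorname{Im}\zeta<0$, the quantity $(\langle f\rangle-f_{\rm hs})/R$ tends to $0$ as $N\to\infty$, uniformly in the directions.*

## 4. Cross section

We return to real $k$ and $\delta$, and to an arbitrary unit of length. The deviation from a hard sphere is measured by

$$\mathcal D_N(\delta,R)=\Big\langle\int dn'\,|f(n',n)-f_{\rm hs}(n',n)|^2\Big\rangle .$$

It controls the cross section through

$$\langle|\sigma_{\rm tot}-\sigma_{\rm hs}|\rangle\le\mathcal D_N+2(\mathcal D_N\sigma_{\rm hs})^{1/2}.\tag{4.1}$$

**Theorem 1.** *Let $k>0$.*

*(i) For every $R>0$,*
$$\lim_{N\to\infty}\int_0^\pi\mathcal D_N(\delta,R)\,d\delta=0 .$$

*(ii) For every $\delta\in\,]\pi/2,\pi[$ and all $0<R_1<R_2$,*
$$\lim_{N\to\infty}\int_{R_1}^{R_2}\mathcal D_N(\delta,R)\,dR=0 .$$

*(iii) Let $kR\cot\delta$ have the Cauchy distribution with centre $\zeta_1$ and half-width $\gamma$, where $|\zeta_1-i\gamma|\le N^{1/3}$. Then the average of $\mathcal D_N$ is at most $CR^2/\gamma$, with $C$ depending only on $kR$.*

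*Statements (i) and (ii) also hold with $\langle|\sigma_{\rm tot}-\sigma_{\rm hs}|\rangle$ in place of $\mathcal D_N$.*

The argument starts from the optical theorem for $f$ and for $f_{\rm hs}$. For each sample it gives

$$\int dn'\,|f-f_{\rm hs}|^2=\frac{4\pi}k\operatorname{Im}(f-f_{\rm hs})(n,n)-2\operatorname{Re}\int dn'\,\overline{f_{\rm hs}}\,(f-f_{\rm hs}).\tag{4.2}$$

The right-hand side is linear in $f-f_{\rm hs}$. The left-hand side is nonnegative, so averages may be taken in any order.

By Section 2, $f$ is a rational function of $\zeta$ which is bounded in the closed lower half-plane. Its average over the Cauchy distribution in (iii) is therefore its value at $\zeta=\zeta_1-i\gamma$. Statement (iii) now follows from (3.4). If $\delta$ is uniform in $]0,\pi[$, then $\kappa\cot\delta$ is Cauchy distributed with centre $0$ and half-width $\kappa$. Statement (i) thus follows from Proposition 2 at $\zeta=-i\kappa$.

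For (ii), fix the reduced positions $x_j/R$ and put $\zeta=\kappa\cot\delta$. The function $F(\kappa)=(f-f_{\rm hs})/R$ is analytic in the first quadrant and continuous up to the positive real axis. In that quadrant $\operatorname{Im}\zeta<0$, because $\cot\delta<0$. Propositions 1 and 2 show that, on bounded sets away from the imaginary axis,

$$\langle|F(\kappa)|\rangle\le C/\operatorname{Im}\kappa,\qquad\langle F(\kappa)\rangle\to0\quad(\operatorname{Im}\kappa>0).$$

Let $a$ be a smooth function with compact support in $]0,\infty[$. Extend it by

$$\tilde a(\kappa_1+i\kappa_2)=[a(\kappa_1)+i\kappa_2a'(\kappa_1)]\,\vartheta(\kappa_2),$$

where $\vartheta$ is a smooth cutoff equal to $1$ near $0$. Then $|\bar\partial\tilde a|\le C\kappa_2$. Stokes' formula expresses $\int aF\,d\kappa$ as a constant times $\iint F\,\bar\partial\tilde a\,d\kappa_1d\kappa_2$. The mean of this integral tends to $0$ by dominated convergence.

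The coefficients in (4.2) are smooth in $\kappa$ and $n'$. Integrating (4.2) against a smooth nonnegative weight which is at least $1$ on $[kR_1,kR_2]$ therefore gives (ii). The last assertion follows from (4.1) and the Cauchy–Schwarz inequality. ∎

Since the integrands are nonnegative, (i) holds on every subinterval of $]0,\pi[$. Statement (ii) covers the phase shifts used in the numerical study of [4], except for the endpoint $\pi/2$. With $\zeta_1$ and $\gamma$ of order $N^{1/3}$, statement (iii) describes scattering lengths comparable to the distance between neighbours, and gives $\mathcal D_N=O(R^2N^{-1/3})$ on average.

## 5. Small targets

Since $\sigma_{\rm hs}\approx4\pi R^2$ for small $kR$, Theorem 1 gives the value $4\pi R^2$ when $N\to\infty$ is taken first. The result is different if $N$ is held fixed.

**Theorem 2.** *Let $N\ge6$ and $\delta\in\,]0,\pi[$. There is a constant $c_0>0$ such that $\langle\sigma_{\rm tot}\rangle\ge c_0R/k$ for all sufficiently small $kR$. In particular, $\langle\sigma_{\rm tot}\rangle/4\pi R^2\to\infty$ as $R\to0$.*

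We rescale the target to the unit ball. Then $\Gamma=A+i\kappa\mathbf 1\mathbf 1^T+O(\kappa^2)$, where $A_{ij}=1/|x_i-x_j|$ for $i\ne j$, $A_{jj}=0$, and $\mathbf 1=(1,\dots,1)^T$. We need a configuration at which $A$ has a simple zero eigenvalue with nonzero gradient, and whose eigenvector is not orthogonal to $\mathbf 1$.

Take four points with $r_{12}=1$, $r_{34}=1/4$ and the other four distances equal to $1$. Their matrix has the eigenvalues $-4,-1,0,5$, and its null vector is $(2,2,-1,-1)$. The derivative of the zero eigenvalue with respect to $1/r_{12}$ is $4/5$.

Group the other $N-4$ points into pairs and at most one equilateral triangle. All these groups have invertible matrices. Place the groups at distinct points of the ball and shrink each by a factor $\varepsilon$. As $\varepsilon\to0$, the matrix $\varepsilon A$ tends to the block-diagonal matrix of the groups, and so does its derivative with respect to the unscaled parameter $r_{12}$. For small $\varepsilon$, the implicit function theorem provides the required configuration.

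Near this configuration, let $\mu$ be the small eigenvalue of $A-\kappa\cot\delta$ and $e$ its unit eigenvector. The number $\omega=(e\cdot\mathbf 1)^2$ is bounded away from $0$. As the gradient of $\mu$ does not vanish, the event $|\mu|\le\kappa$ has probability at least $\kappa/C$. On this event, the Schur complement formula along $e$ gives

$$\frac{f(n,n)}R=-\frac{\omega}{\mu+i\kappa\omega}+O(1).$$

Hence $\operatorname{Im}f(n,n)\ge R/(C\kappa)$, and so $\sigma_{\rm tot}\ge1/(Ck^2)$. Multiplying by the probability of the event proves the theorem. ∎

The resonant samples used here have probability of order $kR$, so an average over a fixed number of samples can miss them.

## 6. Summary

A target made of many pointlike scatterers of fixed strength scatters like a hard sphere at every value of $kR$. This has been proved without neglecting any sequence of scatterings, for the amplitude of individual samples in mean square as well as for the cross section. At fixed $N\ge6$, on the contrary, rare resonant samples make the mean cross section of a small target much larger than $4\pi R^2$.

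Theorem 1 involves an average over the phase shift or over the radius, on an interval which may be arbitrarily short. We have not proved convergence at a single prescribed pair $(\delta,kR)$, and we have no rate in statements (i) and (ii).

## Appendix A: Limit of the field near the surface of the target

This appendix reduces Proposition 2 to a statement about a half-space. Let $X=\{x_j\}$ be a Poisson process of density $1$ in $x_3<0$. It is ergodic under every two-dimensional lattice of horizontal translations.

A *surface state* is a measurable assignment of charges $q_j$ and of a field $\varphi$ to almost every $X$, covariant under integer horizontal translations, with the following properties.

- **(S1)** The sum of $|q_j|^2$ over the column $[0,1[^2\times\mathbb R$ has finite mean.
- **(S2)** The field is harmonic outside $X$, and $\varphi=q_j/|x-x_j|+o(1)$ near $x_j$.
- **(S3)** For any ten scatterers $y_i$ at which quadratic interpolation is unique, with interpolation weights $\lambda_i$ at $x$,
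$$\varphi(x)=\sum_jq_j\Big[\frac1{|x-x_j|}-\sum_{i:\,y_i\neq x_j}\frac{\lambda_i}{|y_i-x_j|}\Big].$$
- **(S4)** For $x_3>1$, $\varphi$ is the Poisson integral of its restriction $b$ to the plane $x_3=1$.

We define $s$, $m$, $w$ and $H$ as in Section 3, with a vertical pattern. By (S3), the bounds (3.2) and (3.3) hold for $\varphi$ without the term $R^{-3}$. By (S1), $\langle H(c)^2\rangle$ is bounded.

**Proposition 3.** *Every surface state vanishes.*

Let us deduce Proposition 2, using the units of Section 3. Fix $l$, put $\theta(n)=P_l(n_3)$, and consider the solution $\psi=\int\theta(n)\psi_n\,dn$. By rotational invariance, its mean outside the target is

$$\langle\psi(r\omega)\rangle=[4\pi i^lj_l(kr)+c_Nh_l(kr)]\,\theta(\omega).\tag{A.1}$$

Let $\beta_l$ be the value of the bracket at $r=R$. The numbers $\beta_l/4\pi$ are the Legendre coefficients of $\langle\psi_n\rangle$ on the surface, so $|\beta_l|\le C$ by (3.4). Equations (2.3) and (2.4) give

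$$|\langle f\rangle-f_{\rm hs}|\le CR\sum_l\frac{(2l+1)|\beta_l|}{|h_l(\kappa)|}.$$

It is therefore enough to show that $\beta_l\to0$ for each $l$. Take a subsequence along which $\beta_l$ has a limit $\beta$, and move the origin to the north pole of the target.

**Convergence of the charges.** The measure $\int dn\,\langle\sum_j|q_j|^2\delta_{x_j}\rangle$, formed with the charges of $\psi_n$, is invariant under rotations of the target. Its mass is at most $CR^2$. For the charges of $\psi$, it follows that $\langle H(c)^2\rangle\le C\|\theta\|_2^2$ near the pole. The same bound holds for the mean of $\sum|q_j|^2$ over a cone which cuts out a unit area on the surface.

Along a further subsequence, the positions and the charges thus converge locally in law. The limiting positions form $X$, and (S1) holds by Fatou's lemma. We realize the convergence almost surely on one probability space.

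The limiting law is invariant under horizontal translations. Indeed, on bounded sets such a translation differs by $o(1)$ from a rotation of the target through an angle $O(1/R)$. This rotation preserves the law of the positions and changes $\theta$ by $o(1)$ in $L^2$.

**Convergence of the field.** The identity (3.1) holds for any ten scatterers as in (S3). The tail $\sum_{|x_j-x|>r}|q_j|\,|x-x_j|^{-4}$ has mean $O(r^{-1/2})$, uniformly in $N$, by the Cauchy–Schwarz inequality. Since $k$ and $z$ tend to $0$, the field $\psi$ converges in probability, locally uniformly away from the scatterers, to a field $\varphi$ satisfying (S3).

The Helmholtz equation and the condition at each scatterer pass to the limit and give (S2). For $x_3\ge1$, the bound (3.3) shows that $\psi(x)$ is bounded in $L^{3/2}$. Its mean therefore converges, and (A.1) gives

$$\langle\varphi(x)\rangle=\beta\qquad(x_3\ge1).\tag{A.2}$$

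We now replace the charges and the field by their conditional means given $X$. This preserves (S1)–(S3) and (A.2), and makes them covariant functions of $X$.

**Behaviour above the surface.** By (3.3), $\langle|\varphi(x)|\rangle\le Cx_3^4$ for $x_3\ge1$. The difference between $\varphi$ and the Poisson integral of $b$ is thus harmonic and almost surely of polynomial growth, and it vanishes on the plane $x_3=1$. By reflection it is a polynomial. Stationarity forces it to be a multiple of $x_3-1$, and ergodicity makes the coefficient deterministic. The coefficient is zero by (A.2).

Hence (S4) holds and we have a surface state. Proposition 3 and (A.2) give $\beta=0$. ∎

## Appendix B: Absence of surface states

Here we prove Proposition 3. We insert about $\tau L$ scatterers into a piece of the surface layer of side $L$. For fixed $\tau$, this does not change which events are typical. Green's formula then equates a sum of order $\tau L$ with a flux which is at most $CL$, where $C$ does not depend on $\tau$. The coefficient of $\tau L$ must therefore vanish.

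A *cell* is a unit cube of the integer lattice, and we use the same letter for a cell and its centre. Let $n(c)$ be the number of scatterers in $c$. We write $X\cup y$ for $X$ with the point $y$ added. We use Mecke's formula [10],

$$\Big\langle\sum_{x\in X}F(x,X)\Big\rangle=\int dy\,\langle F(y,X\cup y)\rangle.$$

### B.1. Insertion of scatterers

Fix a cell $c_0$ in $x_3<0$, integers $n_0$ and $s_0$, and $\rho\in\,]0,1[$. Call a cell *crowded* if $n(c)>n_0$. A pair $(y,X)$ with $y\in c_0$ is *admissible* if

$$\operatorname{dist}(y,X)\ge\rho,\qquad n(c_0)<n_0,\qquad s(c_0)\le s_0,\qquad\sum_{c\ \rm crowded}\frac{n(c)}{(1+|c-c_0|)^4}\le1 .$$

For an admissible pair, (3.2) gives $|\varphi(y;X)|\le CH(c_0)$. By (S1) and Mecke's formula, the charge $q(y,X\cup y)$ is square integrable. Hence

$$U(y,X)=\mathbb 1_{\rm adm}\;q(y,X\cup y)\,\varphi(y;X)$$

is integrable.

Let $D\supset c_0$ be a box of cells, of horizontal side $\ell$, large enough to determine the first three conditions of admissibility. Let $g(y,X\cap D)$ be any measurable function with values in $[0,1]$, and put $\hat g=g\,\mathbb 1_{\rm adm}$. We shall prove that

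$$\bar U:=\int_{c_0}dy\,\langle gU\rangle=0.\tag{B.1}$$

From now on, constants may depend on all the objects just fixed, but not on $\tau$ or $L$.

Let $L$ be a large power of two, $\Lambda_L=[-L,L]^3$ and $\varepsilon=\tau/L$. Consider the $M\asymp L^2$ horizontal vectors $a\in\ell\mathbb Z^2$ for which $c_0+a\subset\Lambda_L$. Independently for each $a$, propose with probability $\varepsilon$ a uniform point of $c_0+a$. Accept it with the probability given by the translate of $\hat g$.

Let $Y$ be the set of accepted points and $X'=X\cup Y$. A prime will denote a quantity evaluated on $X'$.

The insertions change neither the set of crowded cells nor their occupation numbers. Given these data, the boxes $D+a$ are independent, and $\hat g$ depends only on the box concerned. By Mecke's formula, the law of $X'$ has the density $\prod_a(1+\varepsilon\xi_a)$ with respect to that of $X$, where

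$$\xi_0(X)=\sum_{x\in X\cap c_0}\hat g(x,X\setminus x)-\int_{c_0}\hat g(y,X)\,dy$$

and $\xi_a$ is the translate of $\xi_0$. The variables $\xi_a$ are conditionally independent and centred, and lie in $[-1,n_0]$. The second moment of the density is therefore at most $(1+\varepsilon^2n_0^2)^M\le e^{C\tau^2}$.

We shall use two consequences.

- **(P1)** If the probability of an event tends to $1$ for $X$ as $L\to\infty$, it also tends to $1$ for $X'$.
- **(P2)** Given $X'$, a point $x\in X'\cap(c_0+a)$ belongs to $Y$ with probability $\varepsilon\hat g/(1+\varepsilon\xi_a)\le2\varepsilon$.

### B.2. Contribution of the inserted scatterers

Put

$$S=\sum_{y\in Y}q(y,X')\,\varphi(y;X).$$

We claim that

$$\frac S{\varepsilon M}\to\bar U\quad\text{in probability as }L\to\infty.\tag{B.2}$$

Given $\eta>0$, choose a bounded function $\tilde q(x,X)$ which depends only on the scatterers within a fixed distance of $c_0$, and such that

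$$\Big\langle\sum_{x\in X\cap c_0}|q-\tilde q|^2\Big\rangle\le\eta^2.$$

Extend it to the cells $c_0+a$ by translation.

By the ergodic theorem, the sum of $|q-\tilde q|^2$ over the scatterers in the $M$ cells is at most $2\eta^2M$, with probability tending to $1$. By (P1), this is also true for $X'$. On that event, (P2) bounds the conditional mean of the sum over $Y$ by $4\eta^2\varepsilon M$.

Moreover, $\sum_{y\in Y}|\varphi(y;X)|^2$ has mean at most $C\varepsilon M$. By the Cauchy–Schwarz and Markov inequalities, replacing $q$ by $\tilde q$ changes $S/\varepsilon M$ by at most $\eta^{1/2}$, except with probability $O(\eta^{1/2})+o(1)$.

Next, $\tilde q(y,X')=\tilde q(y,X\cup y)$ unless another point is proposed within a fixed distance of $y$. This has conditional probability $O(\varepsilon)$. The exceptional terms thus contribute $O(\varepsilon^2M)$ in the mean.

We are left with $\sum_{y\in Y}\tilde q(y,X\cup y)\varphi(y;X)$. Given $X$, this is a sum of independent terms. Its conditional variance has mean $O(\varepsilon M)$. By the ergodic theorem, its conditional mean is $\varepsilon M[\bar U+O(\eta)+o(1)]$. Since $\varepsilon M\asymp\tau L\to\infty$ and $\eta$ is arbitrary, (B.2) follows.

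### B.3. Conclusion

Appendix C shows that there is a constant $C$, independent of $\tau$, such that

$$|S|\le CL\quad\text{with probability at least }3/4-o(1).\tag{B.3}$$

Together with (B.2), this gives $\tau|\bar U|\le C$ for every $\tau$, which proves (B.1).

The function $g$ is arbitrary and $D$ may exhaust the half-space. Hence $U=0$ almost everywhere. Letting $n_0,s_0\to\infty$ and $\rho\to0$, and varying $c_0$, we obtain

$$q(y,X\cup y)\,\varphi(y;X)=0\quad\text{for almost every }(y,X).$$

By ergodicity, the event $\varphi\equiv0$ has probability $0$ or $1$. Suppose that it has probability $0$. The field is analytic on the connected set $\mathbb R^3\setminus X$, so $\varphi(y;X)\ne0$ almost everywhere. Then $q(y,X\cup y)=0$ almost everywhere, and all charges vanish almost surely by Mecke's formula. But (S3) now gives $\varphi\equiv0$, a contradiction. Thus $\varphi\equiv0$, and the charges vanish by (S2). ∎

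## Appendix C: Bound on the flux

It remains to prove (B.3). Voids and crowded regions make $w$ unbounded, so we use a cutoff function which is constant around them. The construction follows the use of greedy lattice animals in continuum first-passage percolation [11].

### C.1. Good cubes

We work in the half-space $x_3\le1$ and call its boundary plane $\mathcal P$. We use dyadic cubes $Q$ of side $t\ge t_0$, aligned with $\mathcal P$, where $t_0$ is a large power of two. The symbols $3Q$ and $5Q$ denote the concentric enlargements.

Let $w_Q(c)$ be $w(c)$ computed with $\min(s(c),t/4)$ in place of $s(c)$, and with only the scatterers in $3Q$ counted in $m(c)$. Call $Q$ *good* if

1. $3Q$ contains at most $54t^3$ scatterers;
2. $s(c)\le t/4$ for every cell $c\subset Q$;
3. in case $Q$ touches $\mathcal P$, the average of $w_Q^2$ over its $t^2$ top cells is at most $2\sup_c\langle w(c)^2\rangle$.

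Otherwise call $Q$ *bad*. These conditions depend only on $X\cap3Q$.

The first two conditions fail with probability at most $Ce^{-t^3/C}$. For the third, note that $w_Q(c)^2$ is within $O(1/r)$, in $L^2$ norm, of a function of the scatterers within distance $r$ of $c$. Covariances at distance $r$ are therefore $O(1/r)$, and the average has variance $O(1/t)$. Thus a cube is bad with probability at most $C/t$.

Suppose that $Q$ and all its ancestors are good. Condition 1, applied to the ancestors, shows that the scatterers outside $3Q$ contribute a bounded amount to $m(c)$ for $c\subset Q$. Hence $w\le Cw_Q$ on $Q$. This has two consequences.

- **(W1)** On every cell which lies in no bad cube, $w\le C$.
- **(W2)** On a maximal bad cube touching $\mathcal P$, the average of $w^2$ over the top cells is at most $C$. This follows from condition 3 for its parent.

### C.2. The cutoff function

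We use the following bound on greedy lattice animals [12]. Let the sites of $\mathbb Z^3$ be marked independently, each with probability at most $p$. Then the largest number of marked sites in a connected set of $n$ sites containing the origin has mean at most $Cnp^{1/3}$.

The bound applies to the bad cubes of side $t$ after they are split into $27$ classes, each of which is independent.

For a curve of length $L$ starting in $\Lambda_L$, add up the diameters of the sets $5Q$ which it meets, over all bad cubes $Q$ of side at most $L$. Let $T$ be the supremum of this sum over all such curves. The cubes of side $t$ involved lie in a connected set of at most $CL/t$ cubes containing the origin. Therefore

$$\langle T\rangle\le CL\sum_{t\ge t_0}t^{-1/3},$$

where the sum runs over powers of two. We fix $t_0$ so that this is at most $L/8$.

With probability at least $3/4-O(1/L)$, we then have $T\le L/2$, and no bad cube of side greater than $L$ has $5Q$ meeting $\Lambda_{4L}$. We work on this event.

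Let $d(x)$ be the infimum, over curves from $\Lambda_L$ to $x$, of the length lying outside the sets $5Q$ with $Q$ bad. Then $d\ge L/2$ outside $\Lambda_{2L}$. To see this, stop a curve when it leaves $\Lambda_{2L}$. Each time it enters one of these convex sets, join the entry point by a segment to the last point of the curve in that set. Each set is used at most once. The initial piece of length $L$ of the new curve therefore has at most a length $T$ on the added segments.

Define $\chi=\max(0,1-2d/L)$. This function equals $1$ on $\Lambda_L$, vanishes outside $\Lambda_{2L}$ and has Lipschitz constant at most $2/L$. It is constant on $5Q$ for every bad cube $Q$.

### C.3. Green's formula

Put $J=\varphi\nabla\varphi'-\varphi'\nabla\varphi$. This field has zero divergence away from $X'$. By (S2), its flux through a small sphere around a point of $X$ tends to $0$. Around a point $y\in Y$, the flux tends to $-4\pi q(y,X')\varphi(y;X)$. Hence

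$$4\pi|S|\le\int_{x_3<1}|\nabla\chi|\,|J|\,dx+|I|,\qquad I=\int_{\mathcal P}\chi\,(b\,\partial_3\varphi'-b'\,\partial_3\varphi).\tag{C.1}$$

The bound (3.3) holds for $\varphi'$ with $H'$ and with the weight $w$ of the original configuration. Indeed, the ten scatterers chosen in $X$ may be used in (S3) for $X'$. The inserted points are at distance at least $\rho$ from them. They also increase $m$ by a bounded amount only, since there is at most one in each box.

By (S1) and stationarity, the sum of $H(c)^2$ over a column of cells has finite mean. By (3.3), so does the integral of $|b|$ over a unit square. The ergodic theorem therefore shows that, with probability tending to $1$,

$$\sum_{c\subset\Lambda_{4L}}H(c)^2\le CL^2,\qquad\int_{\mathcal P,\,|y|\le r}|b|\le Cr^2\quad\text{for all }r\ge L.\tag{C.2}$$

By (P1), the same inequalities hold for $H'$ and $b'$, *with the same constant*. This is why the final bound does not depend on $\tau$.

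### C.4. The volume term

A cell on which $\chi$ is not constant lies in no bad cube, so $w\le C$ there by (W1). In the ball of radius $4$ around its centre, write $\varphi$ as the Coulomb potential of the charges in that ball plus a harmonic remainder.

The sum of the moduli of these charges is at most $CH(c)$. By (3.3) and the interior estimates for harmonic functions, the remainder and its gradient are also at most $CH(c)$ on the cell. The same holds for $\varphi'$ with $H'$.

Two Coulomb terms centred at $p$ and $p'$ contribute to $J$ a multiple of a field of modulus

$$\frac{|p-p'|}{|x-p|^2|x-p'|^2},$$

whose integral is bounded independently of $p$ and $p'$. Therefore $\int_c|J|\le CH(c)H'(c)$. By (C.2), the volume term in (C.1) is at most $CL$.

### C.5. The plane term

By (S4), on $\mathcal P$ we have

$$\partial_3\varphi(x)=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{b(y)-b(x)}{|x-y|^3}\,dy.$$

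It follows that

$$I=\frac1{2\pi}\,{\rm p.v.}\!\iint K(x,y)\,b(x)\,b'(y)\,dx\,dy,\qquad K(x,y)=\frac{\chi(x)-\chi(y)}{|x-y|^3}.$$

Let $\Pi=[-4L,4L]^2$. If one variable lies outside $\Pi$, the other must lie in the support of $\chi$. By (C.2), these pairs contribute at most $CL^2\cdot L^{-1}$. We may thus restrict $b$ and $b'$ to $\Pi$.

We use a Calderón–Zygmund decomposition. Call the top faces of the maximal bad cubes touching $\mathcal P$ the *bad squares*. Let $b_1$ equal the average of $b$ on each bad square, and equal $b$ elsewhere. Put $b_2=b-b_1$. Let $\bar b$ be obtained from $|b|$ in the same way as $b_1$ from $b$. We use the same notation for $b'$.

On the top face of a cell, $|b|\le Cw(c)H(c)$. Hence (W1), (W2), the Cauchy–Schwarz inequality and (C.2) give

$$\|\bar b\|_2+\|\bar b'\|_2\le CL,\qquad|b_1|\le\bar b,\qquad|b_1'|\le\bar b'.\tag{C.3}$$

Let $\mathcal B$ be the antisymmetric bilinear form with kernel $K$. Then

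$$\mathcal B(b,b')=\mathcal B(b_1,b_1')+\mathcal B(b_2,b')-\mathcal B(b_2',b_1).$$

Calderón's commutator theorem [13] states that the kernel $K$ defines an operator on $L^2(\mathbb R^2)$ of norm at most $C\|\nabla\chi\|_\infty$, uniformly in the truncation $|x-y|>\epsilon$. By (C.3), the first term is at most $CL$.

For the second term, let $Q$ be a bad square with side $t$ and centre $x_Q$, and let $x\in Q$. The kernel $K(x,y)$ vanishes unless $\chi(y)\ne\chi(x_Q)$. In that case $y\notin5Q$, and

$$|K(x,y)-K(x_Q,y)|\le\frac{Ct}{L\,|x_Q-y|^3}.$$

If such a point $y$ lies in another bad square $\tilde Q$, then $5Q$ and $5\tilde Q$ are disjoint, because $\chi$ takes different values on them. The distance $|x_Q-y|$ then varies only by a bounded factor over $\tilde Q$, so $|b'|$ may be replaced by $\bar b'$ in the integral over $y$.

Since $b_2$ has zero integral over $Q$, the contribution of $Q$ is at most

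$$\frac CL\int_Q\bar b\,dx\int_{y\notin5Q}\frac{t\,\bar b'(y)}{|x_Q-y|^3}\,dy\le\frac CL\int_Q\bar b\;\mathcal M\bar b'\,dx,$$

where $\mathcal M$ is the Hardy–Littlewood maximal operator. Summing over $Q$ and using the boundedness of $\mathcal M$ on $L^2$, we get $|\mathcal B(b_2,b')|\le CL$. The third term is bounded in the same way, using $|b_1|\le\bar b$.

Thus $|I|\le CL$, and (B.3) follows from (C.1). ∎
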